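\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cR{\mathcal R}
\def\ee{\varepsilon}
\def\1{{\bf 1}}

\begin{document}

\title{\Large\bf Dirichlet heat kernel estimates of subordinate diffusions with arbitrary subordinators in $C^{1,{\rm Dini}}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove sharp two-sided estimates, for bounded times and bounded path distances, of the Dirichlet heat kernel of a subordinate symmetric diffusion in a $C^{1,{\rm Dini}}$ open set $D\subset\R^d$. The subordinator is arbitrary, and the constants do not depend on it. The diffusion coefficients need only be Dini continuous at the points of $\partial D$. The estimates follow from a theorem on the diffusion that is killed when it is outside $D$ at a time belonging to a prescribed compact set $E$. Uniformly in $E$, the kernel of this process factorizes in every Lipschitz open set, and its survival probability is stable under Dini perturbations of the coefficients.
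\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: 60J35, 47G20, 35K08, 60G51

\medskip\noindent{\bf Keywords and phrases}: Dirichlet heat kernel, subordinate diffusion, Bernstein function, survival probability, Dini condition

\section{Introduction}

The Dirichlet heat kernel of a Markov process in an open set $D$ is the transition density of the process killed when it leaves $D$. Two-sided bounds for this kernel describe both the motion inside $D$ and the loss of mass at the boundary. For Brownian motion in $C^{1,1}$ domains they are due to Davies \cite{Da} and Zhang \cite{Zh}. Cho \cite{Cho} treated divergence form operators with Dini coefficients in $C^{1,\alpha}$ domains. In rougher domains the boundary factors are survival probabilities; see Varopoulos \cite{V} and Gyrya and Saloff-Coste \cite{GS}.

For jump processes the subject began with the work of Chen, Kim and Song \cite{CKS1} on the fractional Laplacian. Subordinate Brownian motions in $C^{1,1}$ open sets were then treated class by class: Laplace exponents of scaling order strictly between $0$ and $1$ in \cite{BGR2,CKS2}, of order $1$ in \cite{KM}, of order $0$ in \cite{CKK}, and subordinators with drift in \cite{CKS3,BK}. Non-smooth sets are considered in \cite{BGR1,CKS2,W2}. For variable jump kernels we refer to \cite{GKK}, and to Kim and Weidner \cite{KW} and Svinger and Weidner \cite{SW}, who treat stable-like kernels with H\"older coefficients in $C^{1,\alpha}$ domains.

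The work closest to ours is that of Wang \cite{W1}, who replaced Brownian motion by a diffusion with Dini coefficients and obtained two-sided estimates in $C^{1,\alpha}$ open sets. The subordinator in \cite{W1} must have a positive drift and a completely monotone L\'evy density, and it must satisfy upper and lower scaling conditions. Here we show that no assumption on the subordinator is needed. One formula holds for all subordinators, with the same constants.

Let $d\ge1$, and let $A(x)$ be a measurable symmetric matrix function on $\R^d$ with
\begin{equation}\label{ell}
\lambda_0^{-1}|\xi|^2\le A(x)\xi\cdot\xi\le\lambda_0|\xi|^2,\qquad x,\xi\in\R^d .
\end{equation}
Let $X$ be the diffusion generated by $\mathcal L=\frac12\nabla\cdot A\nabla$. Put $g_c(s,r):=s^{-d/2}e^{-cr^2/s}$ for $s>0$ and $g_c(0,r):=0$. The process $X$ has a continuous symmetric transition density, and by Aronson's theorem \cite{Ar,St} there is $C=C(d,\lambda_0)$ with
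\begin{equation}\label{Ar}
C^{-1}g_C(s,|x-y|)\le p^X(s,x,y)\le Cg_{1/C}(s,|x-y|).
\end{equation}
Let $S$ be a non-zero subordinator independent of $X$, with Laplace exponent
$$\varphi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds).$$
The subordinate diffusion $Y_t:=X_{S_t}$ has generator $-\varphi(-\mathcal L)$. By \eqref{Ar}, its heat kernel and its jump kernel are bounded on both sides by functions of the form
$$q_c(t,r):=\E\, g_c(S_t,r),\qquad j_c(r):=\int g_c(s,r)\,\mu(ds),\qquad r=|x-y| .$$
Let $\tau_D$ be the exit time of $Y$ from $D$. The Dirichlet heat kernel $p_D(t,x,\cdot)$ is the density of $\P_x(Y_t\in\cdot\,,\ \tau_D>t,\ S_t>0)$; we use the version \eqref{rep} below. The restriction $S_t>0$ matters only for compound Poisson subordinators. The kernel may be infinite on the diagonal.

An open set $D\subsetneq\R^d$ is Lipschitz with characteristics $(R_0,\Lambda_0)$, where $R_0\le1$, if the following holds. Each $z\in\partial D$ is the origin of orthonormal coordinates $y=(\tilde y,y_d)$ in which $D\cap B(z,R_0)=\{y_d>\Gamma(\tilde y)\}\cap B(z,R_0)$, for a $\Lambda_0$-Lipschitz function $\Gamma=\Gamma_z$ on $\R^{d-1}$ with $\Gamma(0)=0$. We write $\delta_D(x):={\rm dist}(x,D^c)$, and $\rho_D(x,y)\in[0,\infty]$ for the infimum of the lengths of paths from $x$ to $y$ in $D$. Fix a non-decreasing function $\ell:[0,\infty)\to[0,\infty)$ with $\int_0^1\ell(s)s^{-1}ds<\infty$. We consider two assumptions.
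\begin{enumerate}
\item[{\bf(D1)}] $D$ is a Lipschitz open set whose functions $\Gamma$ are $C^1$, with $\nabla\Gamma(0)=0$ and $|\nabla\Gamma(\tilde y)-\nabla\Gamma(\tilde w)|\le\ell(|\tilde y-\tilde w|)$.
\item[{\bf(D2)}] For each $z\in\partial D$ there is a matrix $A_z$ with $|A(y)-A_z|\le\ell(|y-z|)$ for a.e.\ $y\in\R^d$.
\end{enumerate}

Let $\omega(d\theta)$ be the multiple of $\theta^{d/2-1}d\theta$ for which $\int_0^\infty e^{-\theta s}\omega(d\theta)=s^{-d/2}$. Define
\begin{align*}
\Phi_\theta(t,x)&:=\Big(1+t\big[\varphi(\theta+\delta_D(x)^{-2})-\varphi(\theta)\big]\Big)^{-1/2},\qquad\theta\ge0,\\
h_c(t,x,y)&:=\int_0^\infty\Phi_\theta(t,x)\,\Phi_\theta(t,y)\;\E\big[e^{-\theta S_t-c|x-y|^2/S_t};\,S_t>0\big]\,\omega(d\theta).
\end{align*}
Without the two factors $\Phi_\theta$, the integral equals $q_c(t,|x-y|)$. Our main result is the following.

\begin{thm}\label{T1}
Assume \eqref{ell}, {\rm(D1)} and {\rm(D2)}, and let $T,M\ge1$. There is $C=C(d,\lambda_0,\ell,R_0,\Lambda_0,T,M)$ such that for every subordinator, every $t>0$ with $t\varphi(1)\le T$ and all $x,y\in D$:

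{\rm(i)} $p_D(t,x,y)\le C\,h_{1/C}(t,x,y)$;

{\rm(ii)} $p_D(t,x,y)\ge C^{-1}h_C(t,x,y)$ if $\rho_D(x,y)\le M$;

{\rm(iii)} $p_D(t,x,y)\ge C^{-1}\Phi_0(t,x)\Phi_0(t,y)\,t\,j_C(|x-y|)$ if $|x-y|\ge1/M$.
\end{thm}

If $D$ is bounded and connected, (i) and (ii) cover all pairs of points. For distant points, or points in different components, we obtain matching bounds only when the free kernel is given by a single jump; this is the role of (iii). The Dini condition in (D1) cannot be dropped, since without it Hopf's lemma may fail for the Laplacian \cite{AN}.

The estimate takes the familiar product form off the diagonal. It takes that form everywhere if, for some $\beta,c_L>0$,
\begin{equation}\label{LS}
\varphi(\lambda\theta)\ge c_L\lambda^\beta\varphi(\theta)\qquad\text{for all }\lambda,\theta\ge1 .
\end{equation}

\begin{cor}\label{C1}
In the setting of Theorem \ref{T1} the following hold. The constants depend on the subordinator only through $(\beta,c_L)$, and only where \eqref{LS} is assumed.

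{\rm(i)} If $t\varphi(1)\le T$, then $\P_x(\tau_D>t)\asymp\Phi_0(t,x)=(1+t\varphi(\delta_D(x)^{-2}))^{-1/2}$.

{\rm(ii)} Let $t\varphi(1)\le T$ and $r=|x-y|$. Suppose that $r>0$ and $t\varphi(r^{-2})\le T$, or that \eqref{LS} holds. Then
$$C^{-1}\1_{\{\rho_D(x,y)\le M\}}\,q_C(t,r)\le\frac{p_D(t,x,y)}{\Phi_0(t,x)\Phi_0(t,y)}\le C\,q_{1/C}(t,r).$$

{\rm(iii)} Suppose that \eqref{LS} holds and $D$ is bounded and connected. Let $-\lambda_1$ be the top eigenvalue of the generator of the killed process. Then, with constants depending also on $D$,
$$p_D(t,x,y)\asymp e^{-\lambda_1t}\,\Phi_0(t_1,x)\Phi_0(t_1,y)\qquad\text{for }t\ge t_1:=1/\varphi(1).$$
\end{cor}

\begin{exa}\label{Ex}
(1) If $b>0$, then \eqref{LS} holds with $\beta=1$ and $c_L=b/\varphi(1)$, whatever $\mu$ is, and $\Phi_0(t,x)\asymp1\wedge\delta_D(x)/\sqrt t$ for bounded $t$. Together with the free estimates recalled in \cite{W1}, Corollary \ref{C1}(ii) and Theorem \ref{T1}(iii) give back the small time estimates of \cite{W1}.

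(2) For $(-\mathcal L)^\alpha$ with $0<\alpha<1$ and zero exterior condition we obtain, for $t\le T$ and all $x,y\in D$,
$$p_D(t,x,y)\asymp\Big(1\wedge\frac{\delta_D(x)^\alpha}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)^\alpha}{\sqrt t}\Big)\Big(t^{-d/(2\alpha)}\wedge\frac t{|x-y|^{d+2\alpha}}\Big).$$
Here the boundary is only $C^{1,{\rm Dini}}$, and $A$ may be discontinuous off the boundary.

(3) Let $\varphi(\lambda)=\log(1+\lambda)$ and let $D$ be bounded and connected. For $t\le t_0<d/2$ and $r=|x-y|>0$,
\begin{equation}\label{gam}
p_D(t,x,y)\asymp t\,r^{2t-d}\Big(1+t\log\Big(1+\frac{r^2}{\delta_D(x)^2}\Big)\Big)^{-1/2}\Big(1+t\log\Big(1+\frac{r^2}{\delta_D(y)^2}\Big)\Big)^{-1/2};
\end{equation}
see the end of Section 5. Letting $\delta_D(x)\asymp\delta_D(y)\asymp r\to0$ shows that the product form is false in general. Even for $A=I$ this sharpens the bounds of \cite{CKK}, which contain different powers of $r$ on the two sides.
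\end{exa}

Our proof uses neither test functions for the non-local generator nor a boundary Harnack principle for $Y$. The process $Y$ observes $X$ only on the range of $S$, a fact that also underlies the resurrection formula of Song and Vondra\v cek \cite{SV} used in \cite{W1}. We freeze this range, and prove estimates for every deterministic set of observation times.

A \emph{time set} is a compact set $E\subset[0,\infty)$ containing $0$. Let $t=\max E$. The components of $[0,t]\setminus E$ are the \emph{gaps} of $E$, and $\gamma(E)$ is the length of a longest gap, or $0$ if there is none. Put $\check E:=t-E$. With $B$ a standard one-dimensional Brownian motion, define
\begin{gather*}
Q_E(s,x):=\P_x(X_u\in D\text{ for all }u\in E\cap[0,s]),\qquad Q_E(x):=Q_E(1,x),\\
k_E(x,y):=p^X(t,x,y)\,\P_x(X_u\in D\text{ for all }u\in E\mid X_t=y),\\
\pi(a,E):=\P(a+B_u>0\text{ for all }u\in E).
\end{gather*}

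\begin{thm}\label{T2}
Assume \eqref{ell} and let $D$ be a Lipschitz open set. Let $E$ be a time set with $t=\max E>0$, and let $x,y\in D$. The constants below depend only on $d,\lambda_0,R_0,\Lambda_0$, on $M$ in {\rm(ii)}, and on $\ell$ in {\rm(iii)} and {\rm(iv)}.

{\rm(i)} $k_E(x,y)\le C\,Q_E(x)Q_{\check E}(y)\,g_{1/C}(t,|x-y|)$.

{\rm(ii)} If $\rho_D(x,y)\le M$, then $k_E(x,y)\ge C^{-1}e^{-C(t-\gamma(E))}\,Q_E(x)Q_{\check E}(y)\,g_C(t,|x-y|)$.

{\rm(iii)} If $A'$ satisfies \eqref{ell} and $|A-A'|\le\ell({\rm dist}(\cdot,\partial D))$ a.e., then $Q_E(x)\asymp Q'_E(x)$, where $Q'$ corresponds to $A'$.

{\rm(iv)} Under {\rm(D1)} and {\rm(D2)}, $Q_E(x)\asymp\pi(\delta_D(x),E\cap[0,1])$.
\end{thm}

For $E=[0,t]$, parts (i) and (ii) are the estimates of Varopoulos \cite{V}, and (iii) is in the spirit of Ancona's comparison theorem for Green functions \cite{An}. What is new is the uniformity in $E$, which allows averaging over any independent time change. For instance, it gives a stability result for all subordinators in Lipschitz sets.

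\begin{cor}\label{C2}
Let $D$ be a bounded Lipschitz open set, and let $A,A'$ be as in Theorem \ref{T2}{\rm(iii)}. For every subordinator, the exit times of the two subordinate diffusions satisfy $\E_x\tau_D\asymp\E_x\tau'_D$ for $x\in D$, with constants independent of the subordinator.
\end{cor}

Theorem \ref{T2}(i)--(ii) is proved in Section 2, and Theorem \ref{T2}(iii)--(iv) in Section 3. In Section 4 we average the one-dimensional probabilities $\pi$ over the order of the jumps of $S$. Section 5 contains the proofs of Theorem \ref{T1} and the corollaries. Throughout, $c$ and $C$ are positive constants that may change from line to line, also when they occur as subscripts. They never depend on $E$, and they depend on $S$ only where \eqref{LS} is used.

\section{Kernel estimates for an arbitrary set of times}

In this section $D$ is a Lipschitz open set and $A$ satisfies only \eqref{ell}. We use the standard consequence of \eqref{Ar} (see \cite{St})
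\begin{equation}\label{exit}
\P_z\Big(\sup_{u\le s}|X_u-z|\ge R\Big)\le Ce^{-cR^2/s}.
\end{equation}
The transition density of $X$ killed on leaving an open set $U$ is denoted by $p^X_U$. The next two lemmas are also standard.

\begin{lem}\label{tube}
If $z$ and $w$ are joined by a path of length at most $L$ whose open $\rho$-neighbourhood lies in $U$, then $p_U^X(t,z,w)\ge ct^{-d/2}\exp(-CL^2/t-Ct/\rho^2)$. Moreover, $X$ started at $z$ stays in $B(z,\rho)$ up to time $t$ with probability at least $ce^{-Ct/\rho^2}$.
\end{lem}

\begin{proof}
By \eqref{Ar} and Hunt's formula there is $K$ such that $p^X_{B(y,K\sqrt s)}(s,\cdot,\cdot)\ge cs^{-d/2}$ on $B(y,2\sqrt s)^2$ for all $y,s$. Let $n=\lceil1+L^2/t+K^2t/\rho^2\rceil$ and $s=t/n$, so that $L/n\le\sqrt s\le\rho/K$. Cut the path into $n$ equal parts and integrate over balls of radius $\sqrt s$ around the division points. This gives $p^X_U(t,z,w)\ge c^ns^{-d/2}$. The last assertion follows by integration over $w\in B(z,\rho/2)$ if $t\ge\rho^2$, and then for all $t$ by monotonicity.
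\end{proof}

\begin{lem}\label{geo}
There are $\kappa,R_1\in(0,1)$ such that the following hold, with $D(r):=\{\delta_D\ge\kappa r/2\}$.

{\rm(a)} For each $z\in D$ there is a vector $e_z$ with $|e_z|\le1$ and $\delta_D(z+ue_z)\ge\kappa\max\{u,\delta_D(z)\wedge1\}$ for $0\le u\le1$. In particular $B(z+re_z,\kappa r/2)\subset D(r)$ for $0<r\le1$.

{\rm(b)} Points $z,w\in D$ with $|z-w|\le R_1$ are joined by a path of length at most $C|z-w|$ on which $\delta_D\ge c(\delta_D(z)\wedge\delta_D(w))$.

{\rm(c)} If $0<r\le1$, points $z,w\in D(r)$ with $\rho_D(z,w)<\infty$ are joined by a path of length at most $C(\rho_D(z,w)+r)$ on which $\delta_D\ge cr$.
\end{lem}

\begin{proof}
Use the coordinates at a boundary point nearest to $z$. In (a), take $e_z=(\tilde0,R_0/4)$ if $\delta_D(z)<R_0/4$, and $e_z=0$ otherwise. In (b), let $R_1=R_0/(20(1+\Lambda_0)^2)$. If $\delta_D(z)\ge2|z-w|$, take the segment $[z,w]$. Otherwise take $F^{-1}([F(z),F(w)])$, where
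\begin{equation}\label{flat}
F(y):=(\tilde y,\ y_d-\Gamma(\tilde y)).
\end{equation}
For (c), put $\eta=R_1r/3$ and choose $z=z_0,\dots,z_n=w$ in $D$ with $|z_i-z_{i-1}|\le\eta$ and $n\le C(1+\rho_D(z,w)/r)$. Apply (b) to consecutive terms of the sequence $z,\ z_0+\eta e_{z_0},\dots,z_n+\eta e_{z_n},\ w$.
\end{proof}

Since $p^X$ is positive, continuous and symmetric, the bridges of $X$ exist, are Markov, and are reversible in time \cite{FPY}. For $0\le s<s'$ and $y,w\in\R^d$ put
$$k^{s,s'}(y,w):=p^X(s'-s,y,w)\,\P_y\big(X_{u-s}\in D\text{ for all }u\in E\cap[s,s']\mid X_{s'-s}=w\big).$$
These kernels satisfy the Chapman--Kolmogorov equations and lie between $p^X_D(s'-s,y,w)$ and $p^X(s'-s,y,w)$. Exchanging $y$ and $w$ amounts to reflecting $E\cap[s,s']$.

Fix a time set $E$ and $x\in D$. Let $\zeta:=\inf\{u\in E:X_u\notin D\}$ and $Q(s):=Q_E(s,x)=\P_x(\zeta>s)$. The next proposition says that a surviving path is far from the boundary with probability bounded below. Its proof follows the scheme of the box method of Bass and Burdzy \cite{BB} and of Lawler's separation lemma \cite{La}. The additional observation is that a gap of length $\rho^2$ is as useful to the path as being at distance $\rho$ from the boundary.

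\begin{prp}\label{sep}
For $0<t\le1$ we have $Q(t/2)\le C\,\P_x(\zeta>t,\ X_t\in D(\sqrt t))$.
\end{prp}

\begin{proof}
Let $G$ be the event on the right and $\rho_k:=2^{-k}\sqrt t$. By \eqref{Ar} and Lemma \ref{geo}(a),
\begin{equation}\label{s1}
\P_z\big(X_{\rho_k^2/4}\in D(\rho_k)\big)\ge c_1\qquad\text{for all }z\in D,\ k\ge0 .
\end{equation}
Next, for $z\in D(\rho_k)$ and $t/4\le s\le t$,
\begin{equation}\label{s2}
\P_z\big(X_u\in D\text{ for all }u\le s,\ X_s\in D(\sqrt t)\big)\ge c^{k+1}.
\end{equation}
Indeed, let the path pass successively to the balls $B(z+\rho_ie_z,\kappa\rho_i/2)$, $i=k,\dots,0$, without leaving $D$. Allow time $\rho_i^2/8$ for the step with index $i\ge1$, and the remaining time for the last step. By Lemmas \ref{tube} and \ref{geo}(a), each step has probability at least $c$.

Let $a_k$ be the first $a\in E$ with $(a,a+\rho_k^2)\cap E=\emptyset$. Put
$$\sigma_k:=a_k\wedge\inf\{u\ge0:X_u\in D(\rho_k)\},\qquad t_k:=2^{-k-1}t,\qquad\Omega_k:=\{\sigma_k\le t_k,\ \sigma_k<\zeta\}.$$
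Apply the strong Markov property at $\sigma_k$ and then \eqref{s2}, preceded by \eqref{s1} if $\sigma_k=a_k$. This gives $\P_x(\Omega_k)\le C^{k+1}\P_x(G)$. Since $\sigma_k=0$ for large $k$,
$$\{\zeta>t/2\}\subset\Omega_0\cup\bigcup_{k\ge0}\big(\Omega_{k+1}\cap\{\sigma_k>t_k,\ \zeta>t_k\}\big).$$
The $k$-th event in the union is empty unless $a_k>t_k$. In that case $E$ meets every closed interval of length $\rho_k^2$ contained in $[0,t_k]$. The interval $[t_{k+1},t_k]$ contains $n_k=\lfloor2^{k-3}\rfloor$ consecutive intervals of length $2\rho_k^2$. Choose a time $u_i\in E$ in the first half of each. On our event, $X_{u_i}\in D$ and $X_{u_i+\rho_k^2/4}\notin D(\rho_k)$ for all $i$. Since $\Omega_{k+1}$ is determined by time $t_{k+1}$, \eqref{s1} and the Markov property yield
$$Q(t/2)\le C\,\P_x(G)\Big(1+\sum_{k\ge0}C^{k+1}(1-c_1)^{n_k}\Big)\le C\,\P_x(G).\qedhere$$
\end{proof}

Proposition \ref{sep} and Lemma \ref{tube} give
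\begin{equation}\label{dbl}
Q(t/2)\le CQ(t)\quad(t\le1),\qquad Q(t)\ge ce^{-Ct}Q(1)\quad(t\ge0).
\end{equation}

\begin{lem}\label{tail}
For $0<t\le1$, $R>0$ and $y\in\R^d$,
$$\P_x\Big(\zeta>t,\ \sup_{u\le t}|X_u-x|\ge R\Big)\le CQ(t)e^{-cR^2/t},\qquad k^{0,t}(x,y)\le CQ(t)\,g_c(t,|x-y|).$$
\end{lem}

\begin{proof}
We may assume $R^2\ge t$. Let $s_k=4^{-k}t$. On the event in question there is $k\ge0$ such that $X$ moves at least $2^{-k/2}R/4$ away from $X_{s_{k+1}}$ during $[s_{k+1},s_k]$. By \eqref{exit} and \eqref{dbl}, the probability is at most
$$C\sum_{k\ge0}Q(s_{k+1})e^{-c2^kR^2/t}\le Q(t)\sum_{k\ge0}C^{k+1}e^{-c2^kR^2/t}\le CQ(t)e^{-cR^2/t}.$$
Hence $\int k^{0,t/2}(x,z)e^{c|z-x|^2/t}dz\le CQ(t)$ for small $c$. The second bound now follows from \eqref{Ar} and $k^{0,t}(x,y)\le\int k^{0,t/2}(x,z)p^X(t/2,z,y)\,dz$.
\end{proof}

By Proposition \ref{sep} and Lemma \ref{tail} there is $K_1$ such that
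\begin{equation}\label{bulk}
\P_x\big(\zeta>s,\ X_s\in U_x(s)\big)\ge cQ(s),\qquad U_x(s):=D(\sqrt s)\cap B(x,K_1\sqrt s),\quad 0<s\le1.
\end{equation}
Now let $t=\max E>0$ and $y\in D$. Applying \eqref{bulk} at both ends of $[0,t]$, we get for $s\le1\wedge(t/3)$
\begin{equation}\label{ends}
k_E(x,y)\ge c\,Q_E(x)Q_{\check E}(y)\inf\{k^{s,t-s}(z,w):z\in U_x(s),\ w\in U_y(s)\}.
\end{equation}

\begin{lem}\label{gap}
If $E$ has a gap of length $\gamma$, then for all $x,y\in D$,
$$k_E(x,y)\ge c\,Q_E(x)Q_{\check E}(y)\exp\Big(-C\,\frac{t-\gamma}{\gamma\wedge1}\Big)\,g_C(\gamma,|x-y|).$$
\end{lem}

\begin{proof}
Let $(a,a+\gamma)$ be the gap, and take $s=(\gamma\wedge1)/8$ in \eqref{ends}. Keep the path in $B(z,\kappa\sqrt s/2)$ during $[s,a+2s]$, and keep the reversed path in $B(w,\kappa\sqrt s/2)$ during $[a+\gamma-2s,t-s]$. By Lemma \ref{tube}, the product of these two probabilities is at least $ce^{-C(t-\gamma)/s}$. The interval in between misses $E$ and has length in $[\gamma/2,\gamma]$, so it contributes $cg_C(\gamma,|x-y|)$ by \eqref{Ar}.
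\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)} and {\rm(ii)}]
(i) Let $s=(t\wedge1)/3$. Then
$$k_E(x,y)\le\iint k^{0,s}(x,z)\,p^X(t-2s,z,w)\,k^{t-s,t}(w,y)\,dz\,dw .$$
Apply Lemma \ref{tail} to $(E,x)$ and to $(\check E,y)$, and convolve the three Gaussians. Finally, $Q_E(s,x)\le CQ_E(t\wedge1,x)=CQ_E(x)$ by \eqref{dbl}, and likewise for $y$.

(ii) If $\gamma(E)>t/2$, the claim follows from Lemma \ref{gap}. Otherwise take $s=\ee(t\wedge1)$ in \eqref{ends}, where $\ee=\frac13\wedge(R_1/K_1)^2$. By Lemma \ref{geo}(b), $\rho_D(z,w)\le\rho_D(x,y)+C\sqrt s$. The same lemma shows that $\rho_D(x,y)\le M$ implies $\rho_D(x,y)\le C|x-y|$. Lemmas \ref{geo}(c) and \ref{tube} now give
$$k^{s,t-s}(z,w)\ge p_D^X(t-2s,z,w)\ge ce^{-Ct}g_C(t,|x-y|).$$
It remains to note that $t\le2(t-\gamma(E))$.
\end{proof}

\section{Survival probability estimates}

We first prove a Carleson type estimate that is uniform in $E$. As before, $D$ is Lipschitz, $x\in D$ and $Q(s)=Q_E(s,x)$.

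\begin{lem}\label{carl}
Let $0<r^2\le t\le1$ and $v(s,y):=\P_y(X_{u-s}\in D\text{ for all }u\in E\cap[s,t])$. Then
$$v(s,y)\le C\,e^{|y-x|/r}\,\frac{Q(t)}{Q(r^2)}\qquad\text{for }0\le s\le r^2,\ y\in\R^d .$$
\end{lem}

\begin{proof}
Put $m(r):=Q(t)/Q(r^2)$ and $V(r):=\sup\{e^{-|y-x|/r}v(s,y):s\le r^2,\ y\in\R^d\}\le1$. Let $K\ge1$ be a constant to be chosen, and suppose that
\begin{equation}\label{small}
4r^2\le t\quad\text{and}\quad Kr\le R_1 .
\end{equation}
We claim that there is $s'\in[2r^2,4r^2]$ such that
\begin{equation}\label{cmp}
k^{s,s'}(y,w)\le C_K\,\frac{k^{0,s'}(x,w)}{Q(r^2)}\qquad\text{for }s\le r^2,\ y\in\R^d,\ |w-x|\le Kr .
\end{equation}
If $E$ misses $[2r^2,4r^2]$, take $s'=4r^2$. The left side is at most $Cr^{-d}$. On the other hand, \eqref{bulk}, \eqref{dbl} and \eqref{Ar} give
$$k^{0,s'}(x,w)=\int k^{0,2r^2}(x,z)p^X(2r^2,z,w)\,dz\ge c_Kr^{-d}Q(r^2).$$
Otherwise take $s'\in E\cap[2r^2,4r^2]$, and let $E'=s'-(E\cap[0,s'])$. The left side of \eqref{cmp} vanishes unless $w\in D$. For $w\in D$, drop the constraints before time $s'-r^2/2$ and reverse time. With \eqref{dbl} this gives
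$$k^{s,s'}(y,w)\le Cr^{-d}Q_{E'}(r^2/2,w)\le Cr^{-d}Q_{E'}(w).$$
Theorem \ref{T2}(ii) applies by Lemma \ref{geo}(b), and together with \eqref{dbl} it gives $k^{0,s'}(x,w)\ge c_Kr^{-d}Q(r^2)Q_{E'}(w)$. This proves \eqref{cmp}.

We have $v(s,y)=\int k^{s,s'}(y,w)v(s',w)\,dw$ and $Q(t)=\int k^{0,s'}(x,w)v(s',w)\,dw$. By \eqref{cmp}, the region $|w-x|\le Kr$ contributes at most $C_Km(r)$ to $v(s,y)$. Outside this region,
$$v(s',w)\le V(2r)e^{|w-x|/(2r)}\le V(2r)\,e^{-K/2}e^{|y-x|/r}e^{|w-y|/r}.$$
Using \eqref{Ar}, and $m(2r)\le Cm(r)$ from \eqref{dbl}, we obtain
$$\frac{V(r)}{m(r)}\le C_K+C_1e^{-K/2}\,\frac{V(2r)}{m(2r)},$$
with $C_1$ independent of $K$. Fix $K$ so that $C_1e^{-K/2}\le1/2$. If $r\le\sqrt t$ violates \eqref{small}, then $r\ge c\sqrt t$, so $m(r)\ge c$ and $V(r)/m(r)\le C$. Iterating the last display proves the lemma.
\end{proof}

We now compare two operators by Duhamel's formula. Killing can only decrease a weighted $L^2$ norm, so the usual energy inequality with exponential weights holds uniformly in $E$.

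\begin{prp}\label{stab}
Let $D$ be a Lipschitz open set and $x\in D$. Suppose that $A$ and $A'$ satisfy \eqref{ell} and that $|A(y)-A'(y)|\le\ell(\delta_D(x)+|y-x|)$ for a.e.\ $y$. Then $Q_E(x)\asymp Q'_E(x)$ for all time sets $E$, with constants depending only on $(d,\lambda_0,\ell,R_0,\Lambda_0)$.
\end{prp}

\begin{proof}
By symmetry it suffices to prove $Q(1)\le CQ'(1)$. We may assume that $\ell\le\lambda_0$ and $E\subset[0,1]$. By Lemma \ref{tube} we may also assume that $\delta:=\delta_D(x)<1$. A continuous path that lies in $D$ on $E$ does so on a neighbourhood of $E$. By monotone convergence we may therefore replace $E$ by its closed $\ee$-neighbourhood in $[0,1]$. Thus $E$ is a finite union of non-degenerate closed intervals.

Choose $J\ge0$ with $\delta\le2^{-J}<2\delta$. For $0\le j\le J$ put $r_j:=2^{j-J}$ and $\Theta_j:=Q(r_j^2)/Q'(r_j^2)$. By Lemma \ref{tube}, $Q'(r_0^2)\ge c$, so $\Theta_0\le C$. Fix $1\le i\le J$ and a large ball $U$, and put $t=r_i^2$. For $r_0^2\le s\le t$ define
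\begin{gather*}
u(s,y):=k^{0,s}(x,y),\qquad v(s,y):=\P_y\big(X'_{s'-s}\in D\text{ for all }s'\in E\cap[s,t],\ X'_{t-s}\in U\big),\\
a(s):=\int u(s,y)v(s,y)\,dy ,
\end{gather*}
where $X'$ is the diffusion with coefficients $A'$.

The finite set $\partial E$ cuts $(r_0^2,t)$ into open intervals. On each of them, $u$ evolves forward by an $L^2$ semigroup for $A$, and $v$ evolves backward by an $L^2$ semigroup for $A'$. Both semigroups have form domain $H^1_0(D)$ if the interval lies in $E$, and $H^1(\R^d)$ otherwise. At a cutting time $s$, the one-sided $L^2$ limits satisfy $u(s)=u(s+)=\1_Du(s-)$ and $v(s)=v(s-)=\1_Dv(s+)$. Hence $a$ is continuous, and off $\partial E$,
\begin{equation}\label{duh}
\frac{da}{ds}=\frac12\int(A'-A)\nabla u\cdot\nabla v\,dy .
\end{equation}
For a bounded Lipschitz function $\psi$ we have, off $\partial E$,
$$\frac d{ds}\int u^2e^{2\psi}=-\int A\nabla u\cdot\nabla(ue^{2\psi})\le-\frac1{2\lambda_0}\int|\nabla u|^2e^{2\psi}+2\lambda_0\|\nabla\psi\|_\infty^2\int u^2e^{2\psi},$$
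and $\int u^2e^{2\psi}$ can only jump downwards. The same holds for $v$ in reversed time. Let $r=r_j$ with $j<i$, and let $\chi(y):=e^{|y-x|/r}$. Take for $\psi$ truncations of $3\log\chi$ in the case of $u$, and of $-2\log\chi$ in the case of $v$. Gronwall's inequality and a passage to the limit give
\begin{align*}
\int_{r^2}^{4r^2}\|\chi^3\nabla u\|_2^2\,ds&\le C\|\chi^3u(r^2)\|_2^2\le Cr^{-d}Q(r^2)^2,\\
\int_{r^2}^{4r^2}\|\chi^{-2}\nabla v\|_2^2\,ds&\le C\|\chi^{-2}v(4r^2)\|_2^2\le Cr^{d}\big(Q'(t)/Q'(r^2)\big)^2 .
\end{align*}
Here we used Lemma \ref{tail} for $u$, and Lemma \ref{carl} and \eqref{dbl} for $v$. Since $\delta\le r_j$,
$$|A-A'|\le\ee_j\chi,\qquad\text{where}\quad\ee_j:=\sum_{n\ge2}e^{2-n}\ell(nr_j).$$
By \eqref{duh} and the Cauchy--Schwarz inequality, $|a(r_{j+1}^2)-a(r_j^2)|\le C\ee_j\Theta_jQ'(t)$. Lemmas \ref{tail} and \ref{carl} also give $a(r_0^2)\le CQ'(t)$, and $a(t)\to Q(t)$ as $U\uparrow\R^d$. Therefore
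$$\Theta_i\le C+C\sum_{j<i}\ee_j\Theta_j\quad(0\le i\le J),\qquad\text{and so}\qquad\Theta_J\le C\exp\Big(C\sum_{j<J}\ee_j\Big).$$
Finally, $\sum_{j<J}\ell(nr_j)\le C\int_0^n\ell(s)s^{-1}ds\le C(1+\log n)$, so $\sum_{j<J}\ee_j\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(iii)} and {\rm(iv)}]
Part (iii) follows from Proposition \ref{stab}, since ${\rm dist}(y,\partial D)\le\delta_D(x)+|y-x|$.

For (iv) we may assume that $E\subset[0,1]$. We may also assume that $\delta:=\delta_D(x)<R_0/2$, since otherwise both sides are bounded below. Use the coordinates at a nearest boundary point $z$, so that $x=(\tilde0,\delta)$. The Lipschitz sets $D$ and $D_\Gamma:=\{y_d>\Gamma(\tilde y)\}$ agree in $B(x,R_0/2)$. By Lemma \ref{tail} there is a constant $t_0>0$ such that, for each of these sets, at least half of the survival probability at time $t_0$ comes from paths that stay in this ball. In view of \eqref{dbl}, we may replace $D$ by $D_\Gamma$.

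The map $F$ in \eqref{flat} is bi-Lipschitz, preserves Lebesgue measure, fixes $x$, and takes $D_\Gamma$ to the half-space $\{y_d>0\}$. The process $F(X)$ is the diffusion with the uniformly elliptic coefficients $\widetilde A=(DF\,A\,DF^{\sf T})\circ F^{-1}$. By (D1) and (D2),
$$|\widetilde A(y)-A_z|\le C\ell(C|y|)\le C\ell\big(C(\delta+|y-x|)\big).$$
Apply Proposition \ref{stab} in the half-space to $\widetilde A$ and the constant matrix $A_z$. It gives $Q_E(x)\asymp\pi(\delta/\sigma,E)$, where $\sigma^2=(A_z)_{dd}\in[\lambda_0^{-1},\lambda_0]$. It remains to note that $\pi(2a,E)\le C\pi(a,E)$ for all $a>0$. For $a\le1$ this is Lemma \ref{carl} for $B$ on the half-line, with $t=1$, $x=r=a$, $s=0$ and $y=2a$. For $a>1$ it is trivial.
\end{proof}

\section{Averaging over the range of the subordinator}

For symmetric L\'evy processes, half-line survival probabilities are known up to absolute constants \cite{KMR}. We need a version that is conditional on the sizes of the jumps of $S$ and involves both ends of the time interval. We obtain it from the stick-breaking representation of the maximum (compare \cite{PU}), by a computation modelled on the Baxter--Donsker formula \cite{BD}.

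Let $0=T_0<T_1<\cdots$ be the arrival times of a unit rate Poisson process, and let $w_k:=e^{-T_{k-1}}-e^{-T_k}$ for $k\ge1$. Let $\sigma$ be a uniform random permutation of $\{1,\dots,n\}$. We use three classical facts.
\begin{enumerate}
\item[(F1)] For real numbers $x_1,\dots,x_n$, the variable $\max_{0\le k\le n}\sum_{i\le k}x_{\sigma(i)}$ has the law of $\sum_{I}(\sum_{i\in I}x_i)^+$, where $I$ runs over the cycles of $\sigma$ (Spitzer \cite[Theorem 2.2]{Sp}).
\item[(F2)] The partition into cycles has the law of the partition obtained, given $(w_k)$, by placing each $i$ independently in box $k$ with probability $w_k$ \cite[Chapter 3]{Pi}.
\item[(F3)] If ${\bf e}$ is an independent unit exponential variable, then $\{{\bf e}w_k\}$ is a Poisson point process with intensity $u^{-1}e^{-u}du$ \cite[Chapter 9]{Ki}.
\end{enumerate}
We also note that, by Chebyshev's inequality,
\begin{equation}\label{cheb}
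\E[1/Z]\le6/\E Z\qquad\text{whenever }Z\ge1\text{ and }{\rm Var}\,Z\le\E Z .
\end{equation}

\begin{lem}\label{perm}
Let $v_1,\dots,v_n\ge0$, $E:=\{\sum_{i\le k}v_{\sigma(i)}:0\le k\le n\}$ and $N(a):=1+\sum_i(1\wedge v_i/a^2)$. Then for all $a,a'>0$, with absolute constants,
$$\text{\rm(a)}\quad\E\,\pi(a,E)\asymp N(a)^{-1/2},\qquad\quad\text{\rm(b)}\quad\E\big[\pi(a,E)\pi(a',\check E)\big]\asymp\big(N(a)N(a')\big)^{-1/2}.$$
\end{lem}

\begin{proof}
(a) By scaling we take $a=1$, and we write $N=N(1)$. Let $V_k$ be the sum of the $v_i$ in box $k$, and let $\xi_k$ be independent standard normal variables. By (F1) and (F2),
$$\E\,\pi(1,E)=\P(Z<1),\qquad Z:=\sum_k\sqrt{V_k}\,\xi_k^+ .$$

For the upper bound, let $\Lambda$ equal $0$ or $\mathcal C^2/2$ with probability $1/2$ each, where $\mathcal C$ is a standard Cauchy variable. Then $\E e^{-\sqrt v\,\xi_1^+}=\E e^{-v\Lambda}$ for $v\ge0$. Put $\psi(\lambda):=\sum_i(1-e^{-\lambda v_i})$. For any $\lambda_k\ge0$,
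$$\E\big[e^{-\sum_k\lambda_kV_k}\,\big|\,w\big]=\prod_i\Big(1-\sum_kw_k(1-e^{-\lambda_kv_i})\Big)\le e^{-\sum_kw_k\psi(\lambda_k)} .$$
Let $\Lambda_k$ be independent copies of $\Lambda$. By (F3), the exponential formula and Frullani's integral,
$$\E e^{-Z}\le\E e^{-\sum_kw_k\psi(\Lambda_k)}\le\frac{\E e^{-\sum_k{\bf e}w_k\psi(\Lambda_k)}}{\P({\bf e}\le1)}=\frac{\exp\big(-\E\log(1+\psi(\Lambda))\big)}{\P({\bf e}\le1)}.$$
Since $1+\psi(\lambda)\ge\frac12(1\wedge\lambda)N$, we have $\E\log(1+\psi(\Lambda))\ge\frac12\log N-C$. Hence $\P(Z<1)\le CN^{-1/2}$.

For the lower bound, let $L=\log(16N)$ and $\nu=\min\{k:T_k>L\}$. The event $\Omega=\{\xi_1,\dots,\xi_\nu\le0\}$ has probability $\E2^{-\nu}=\frac12e^{-L/2}=1/(8\sqrt N)$. The sequences $(e^{T_\nu}w_{\nu+j})_{j\ge1}$ and $(\xi_{\nu+j})_{j\ge1}$ are copies of $(w_j)$ and $(\xi_j)$ that are independent of $\Omega$. Moreover $\E[1\wedge\sqrt{V_k}\,|\,w]\le\sqrt{Nw_k}$ and $\E\sqrt{w_j}=(2/3)^j$. Thus
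$$\P(Z\ge1\mid\Omega)\le\E[1\wedge Z\mid\Omega]\le\sqrt{Ne^{-L}}\sum_{j\ge1}(2/3)^j=\tfrac12,$$
and (a) follows.

(b) Generate the random order by independent uniform labels $U_1,\dots,U_n\in[0,1]$. For a set $I$ of indices, let $E_I$, $N_I$ and $v_I=\sum_{i\in I}v_i$ be formed from $(v_i)_{i\in I}$ in this order.

Take first $I=\{i:U_i\le1/2\}$. Then $E_I\subset E$ and $\check E_{I^c}\subset\check E$. Given $I$, the orders on $I$ and $I^c$ are independent and uniform. By (a), the left side of (b) is at most $C\,\E[(N_I(a)N_{I^c}(a'))^{-1/2}]$. The upper bound now follows from the Cauchy--Schwarz inequality and \eqref{cheb}.

For the lower bound, assume that $s:=\sum_iv_i>0$ and that $v_1$ is the largest term. Let $I=\{i:U_i<U_1\}$, $I'=\{i:U_i>U_1\}$ and
$$\Omega'=\{v_I+v_1\ge s/64,\ v_{I'}+v_1\ge s/64\}.$$
We claim that $\P(\Omega')\ge1/4$. This is clear if $v_1\ge s/64$. Otherwise, given a value $U_1\in[1/4,3/4]$, each of the two sums has mean at least $s/4$ and variance at most $s^2/256$. By Chebyshev's inequality, each condition then fails with probability at most $1/4$, which proves the claim.

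On $\Omega'$ we have $E\cap[0,s/128]\subset E_I$. For $B$ on the half-line, the first inequality in \eqref{dbl} holds for all times, by scaling. Hence $\pi(a,E)\ge c\,\pi(a,E_I)$ on $\Omega'$, and similarly $\pi(a',\check E)\ge c\,\pi(a',\check E_{I'})$. Now condition on $I$, which determines $\Omega'$, apply (a) to the two independent orders, and use $N_I,N_{I'}\le N$.
\end{proof}

Fix $t>0$. Let $\cR=\cR_t$ be the closure of $\{S_u:0\le u\le t\}$. This is a time set with $\max\cR=S_t$, and the lengths of its gaps are the jumps of $S$. The sizes of the jumps on $[0,t]$ form a Poisson random measure $\Pi$ on $(0,\infty)$ with intensity $t\mu$. Define
$$N_t(a):=1+\frac{bt}{a^2}+\int\Big(1\wedge\frac s{a^2}\Big)\,\Pi(ds)=a^{-2}\,\big|\cR+[0,a^2]\big| .$$
Up to absolute constants, this is the number of intervals of length $a^2$ needed to cover $\cR$.

\begin{prp}\label{avg}
For $a,a'>0$, almost surely and with absolute constants,
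\begin{gather}
\E\big[\pi(a,\cR)\pi(a',\check\cR)\,\big|\,\Pi\big]\asymp\big(N_t(a)N_t(a')\big)^{-1/2},\label{av1}\\
\pi(a,\cR)\le\pi(a,\cR\cap[0,1])\le e^{CN_t(1)}\pi(a,\cR).\label{av2}
\end{gather}
The bounds \eqref{av2} also hold for $\check\cR$.
\end{prp}

\begin{proof}
For $n=2^m$ let $v_i=S_{it/n}-S_{(i-1)t/n}$ and $E_n=\{S_{it/n}:0\le i\le n\}$. Permuting the $n$ time blocks preserves the law of $S$ and leaves $\Pi$ unchanged. So the $v_i$ are exchangeable given $\Pi$, and Lemma \ref{perm}(b) applies conditionally. As $m\to\infty$,
$$\sum_i(v_i\wedge a^2)=S_t-\sum_i(v_i-a^2)^+\longrightarrow S_t-\int(s-a^2)^+\,\Pi(ds),$$
that is, $N(a)\to N_t(a)$. The sets $E_n$ increase to a dense subset of $\cR$. Hence $\lim\pi(a/2,E_n)\le\pi(a,\cR)\le\lim\pi(a,E_n)$, and likewise for the reflected sets. Since $N_t(a/2)\le4N_t(a)$, bounded convergence gives \eqref{av1}.

By Proposition \ref{sep} for the half-line, with probability at least $c\,\pi(a,\cR\cap[0,1])$ the path $a+B$ is positive on $\cR\cap[0,1]$ and is at least $\kappa/2$ at time $1$. For each integer $j\ge1$ such that $[j,j+1]$ meets $\cR$, require in addition that the path be positive on $[j,j+1]$ and at least $\kappa/2$ at both endpoints. Each requirement has probability at least $c$ given the earlier ones. There are at most $2|\cR+[0,1]|=2N_t(1)$ of them. This proves \eqref{av2}, and the same argument applies to $\check\cR$.
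\end{proof}

The next lemma trades exponential weights for a change of the Gaussian constant. A function of $\Pi$ is called decreasing if adding points cannot increase it.

\begin{lem}\label{thin}
Let $Z=z_0+\int n\,d\Pi$, where $z_0\ge0$, $0\le n(s)\le K$ and $\E Z\le K$. Let $\Psi\ge0$ be a decreasing function of $\Pi$. Let $G_c(s)$ denote either $g_c(s,r)$ or $e^{-cr^2/s}\1_{\{s>0\}}$. Then there is $C=C(K)$ such that for all $c>0$,
$$\E[e^{-Z}\Psi\, G_c(S_t)]\ge C^{-1}\E[\Psi\, G_{Cc}(S_t)],\qquad\E[e^{Z}\Psi\, G_c(S_t)]\le C\,\E[\Psi\, G_{c/C}(S_t)].$$
\end{lem}

\begin{proof}
Put $\eta=e^{-K}/2$. Let $\Pi'$ be obtained by keeping each point $s$ of $\Pi$ independently with probability $e^{-n(s)}$, and let $S'=bt+\int s\,\Pi'(ds)$. Then $S'\le S_t$ and $\E[S'|\Pi]\ge2\eta S_t$, so $\P(S'\ge\eta S_t\,|\,\Pi)\ge\eta$. Hence
$$\E[\Psi(\Pi')G_c(S')]\ge\eta\,\E[\Psi(\Pi)G_{c/\eta}(S_t)].$$
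Weighting $\P$ by $e^{\pm Z}/\E e^{\pm Z}$ multiplies the intensity of $\Pi$ by $e^{\pm n}$. So the left side equals $\E[e^{-Z}\Psi G_c(S_t)]/\E e^{-Z}$. Since $\E e^{-Z}\ge e^{-K}$, the first bound follows. For the second, apply the same thinning to the Poisson measure with intensity $te^n\mu$, and use $\E e^Z\le\exp(Ke^K)$.
\end{proof}

For $x,y\in D$ we write from now on
$$r:=|x-y|,\qquad f:=\big(N_t(\delta_D(x))\,N_t(\delta_D(y))\big)^{-1/2},\qquad H_c:=\E[f\,g_c(S_t,r)].$$
Note that $f$ is a decreasing function of $\Pi$.

\begin{prp}\label{Hh}
There is an absolute constant $C$ such that $C^{-1}h_{Cc}(t,x,y)\le H_c\le Ch_c(t,x,y)$ for all $c>0$.
\end{prp}

\begin{proof}
Let $G_c(s)=e^{-cr^2/s}\1_{\{s>0\}}$ and $d\P^\theta=e^{t\varphi(\theta)-\theta S_t}d\P$. By the definition of $\omega$,
$$H_c=\int e^{-t\varphi(\theta)}\,\E^\theta[fG_c(S_t)]\,\omega(d\theta),\qquad h_c=\int e^{-t\varphi(\theta)}\,\Phi_\theta(t,x)\Phi_\theta(t,y)\,\E^\theta[G_c(S_t)]\,\omega(d\theta).$$
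Under $\P^\theta$ the measure $\Pi$ is Poisson with intensity $te^{-\theta s}\mu(ds)$. Write $N_x=N_t(\delta_D(x))$ and $m_x=\E^\theta N_x$, and similarly for $y$. Since $1-e^{-u}\asymp1\wedge u$, we have $m_x\asymp\Phi_\theta(t,x)^{-2}$. The variance of $N_x$ is at most $m_x$, so $\E^\theta f\le6(m_xm_y)^{-1/2}$ by \eqref{cheb} and the Cauchy--Schwarz inequality.

A decreasing and an increasing function of a Poisson measure are negatively correlated (the Harris inequality, \cite[Theorem 20.4]{LP}). So $\E^\theta[fG_c(S_t)]\le\E^\theta f\cdot\E^\theta G_c(S_t)$, which gives the upper bound. For the lower bound, $f\ge(m_xm_y)^{-1/2}e^{-Z}$ with $Z=N_x/m_x+N_y/m_y$. Apply Lemma \ref{thin} under $\P^\theta$, with $\Psi=1$ and $K=2$.
\end{proof}

\section{Upper and lower bound estimates}

The event $\{\tau_D>t\}$ says that $X_{S_u}\in D$ for all $u\le t$. The set $\cR$ contains only countably many further times. At each of them $X\in\overline D$ on this event, by continuity, and $X\notin\partial D$ almost surely because $|\partial D|=0$. Conditioning on $S$, we get $\P_x(\tau_D>t)=\E\,Q_\cR(S_t,x)$ and
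\begin{equation}\label{rep}
p_D(t,x,y)=\E\big[k_\cR(x,y);\,S_t>0\big].
\end{equation}
This version of $p_D$ is symmetric. If $S_t>0$ almost surely, it inherits the Chapman--Kolmogorov equation from the kernels $k^{s,s'}$. When $t\varphi(1)\le T$ we have $\E N_t(1)\le1+2T$ and $t\mu(1,\infty)\le2T$. In particular, Lemma \ref{thin} applies to $Z=CN_t(1)$.

\subsection{Upper bound estimates}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)}]
By \eqref{rep}, Theorem \ref{T2}(i) and (iv), and \eqref{av2},
$$p_D(t,x,y)\le C\,\E\big[e^{CN_t(1)}\,\pi(\delta_D(x),\cR)\,\pi(\delta_D(y),\check\cR)\,g_c(S_t,r)\big].$$
Both $N_t(1)$ and $S_t$ are functions of $\Pi$. So \eqref{av1}, Lemma \ref{thin} and Proposition \ref{Hh} give, in turn,
$$p_D(t,x,y)\le C\,\E\big[e^{CN_t(1)}f\,g_c(S_t,r)\big]\le CH_{c}\le Ch_c(t,x,y).\qedhere$$
\end{proof}

\subsection{Lower bound estimates}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)}]
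Let $\nu:=\Pi(1,\infty)$. On $\{\nu\le1\}$ we have $S_t-\gamma(\cR)\le N_t(1)$. By \eqref{rep}, Theorem \ref{T2}(ii) and (iv), Proposition \ref{avg}, and Lemma \ref{thin} with $\Psi=f\1_{\{\nu\le1\}}$,
$$p_D(t,x,y)\ge c\,\E\big[e^{-CN_t(1)}f\,g_C(S_t,r);\,\nu\le1\big]\ge c\,\E\big[f\,g_{C_1}(S_t,r);\,\nu\le1\big].$$
Given $\nu=n\ge1$, the $n$ jumps larger than $1$ are independent, identically distributed, and independent of the other jumps. Deleting all but the first of them produces the conditional law given $\nu=1$. The deletion increases $f$ and $S_t^{-d/2}$, and it leaves $S_t>1$. As $r\le M$, it follows that
$$\E[fg_{C_1}(S_t,r)\mid\nu=n]\le e^{C_1M^2}\,\E[fg_{C_1}(S_t,r)\mid\nu=1].$$
Also $\P(\nu\ge1)\le e^{2T}\P(\nu=1)$. Hence $p_D(t,x,y)\ge cH_{C_1}$, and Proposition \ref{Hh} completes the proof.
\end{proof}

Put $L:=T+1$. Then $\P(S_t\le L)\ge\E e^{-S_t}-e^{-L}\ge e^{-T}/2$. Since $\E N_t(\delta_D(x))\le2\Phi_0(t,x)^{-2}$, Markov's inequality gives
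\begin{equation}\label{typ}
\P\Big(S_t\le L,\ N_t(\delta_D(x))\le C\Phi_0(t,x)^{-2},\ N_t(\delta_D(y))\le C\Phi_0(t,y)^{-2}\Big)\ge e^{-T}/4 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(iii)}]
Let $s$ be a point of $\Pi$ with $S_t-s\le L$. Since $r\ge1/M$, we have $(S_t-s)/(s\wedge1)\le L+LM^2r^2/s$. So Lemma \ref{gap} and Theorem \ref{T2}(iv) give
$$k_\cR(x,y)\ge c\,\pi(\delta_D(x),\cR)\,\pi(\delta_D(y),\check\cR)\,g_C(s,r).$$
Multiply by $1\wedge s$ and sum over all such points. The weights add up to at most $1+L$, and $1\wedge s\ge e^{-M^2r^2/s}$. By \eqref{rep} and \eqref{av1},
$$p_D(t,x,y)\ge c\,\E\Big[f\int\1_{\{S_t-s\le L\}}\,g_C(s,r)\,\Pi(ds)\Big].$$
Adding one point to $\Pi$ reduces $f$ by a factor of at most $2$. By the Mecke formula \cite[Theorem 4.1]{LP}, the right side is therefore at least $c\,tj_C(r)\,\E[f;\,S_t\le L]$. Now use \eqref{typ}.
\end{proof}

\subsection{Proofs of the corollaries}

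\begin{proof}[Proof of Corollary \ref{C1}]
(i) Use Theorem \ref{T2}(iv), the second inequality in \eqref{dbl}, and Proposition \ref{avg} with $a'\to\infty$. They give
$$c\,\E\big[N_t(\delta_D(x))^{-1/2};\,S_t\le L\big]\le\P_x(\tau_D>t)\le C\,\E\big[e^{CN_t(1)}N_t(\delta_D(x))^{-1/2}\big].$$
Apply \eqref{typ} on the left. On the right apply the Cauchy--Schwarz inequality, \eqref{cheb}, and the bound on $\E e^Z$ from the proof of Lemma \ref{thin}.

(ii) Since $\varphi$ is increasing and subadditive, $\Phi_0\le\Phi_\theta\le(1+t\varphi(\theta))^{1/2}\Phi_0$. The lower bound follows from Theorem \ref{T1}(ii). For the upper bound we must show that
$$I:=\int(1+t\varphi(\theta))\,\E\big[e^{-\theta S_t-cr^2/S_t};\,S_t>0\big]\,\omega(d\theta)\le Cq_{c/2}(t,r).$$
If $r>0$ and $t\varphi(r^{-2})\le T$, then $t\varphi(\theta)\le T(1+\theta r^2)$ by concavity. So $I\le C\,\E[(1+r^2/S_t)g_c(S_t,r);\,S_t>0]\le Cq_{c/2}(t,r)$.

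In the remaining case \eqref{LS} holds. Choose $\theta_0\ge1$ with $t\varphi(\theta_0)=T$, so that $\theta_0r^2\le1$. By \eqref{LS},
$$I\le\int(1+t\varphi(\theta))e^{-t\varphi(\theta)}\omega(d\theta)\le C\theta_0^{d/2}.$$
On the other hand, $\P(\theta_0S_t\le L)\ge e^{-T}/2$, while $\P(\theta_0S_t\le\ee)\le\exp(1-c_LT\ee^{-\beta})\le e^{-T}/4$ for a small constant $\ee$. Thus $S_t\asymp1/\theta_0$ with probability bounded below, and $q_{c/2}(t,r)\ge C^{-1}\theta_0^{d/2}$.

(iii) The last computation, with $T=\theta_0=1$, shows that $q_c(t_1,r)\asymp1$ for $r\le{\rm diam}\,D$. Since $\rho_D$ is bounded, (ii) gives $p_D(t_1,x,y)\asymp\Phi(x)\Phi(y)$, where $\Phi:=\Phi_0(t_1,\cdot)$. Also $\|\Phi\|_{L^2(D)}\asymp1$, because $(2+\delta_D^{-2})^{-1/2}\le\Phi\le1$. So the killed semigroup $P^D_{t_1}$ is Hilbert--Schmidt. The eigenvalue equation shows that its normalized ground state satisfies $\phi\asymp\Phi$, and that $e^{-\lambda_1t_1}\asymp1$. For $t\ge t_1$,
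$$p_D(t,x,y)=P^D_{t-t_1}\big[p_D(t_1,\cdot,y)\big](x)\asymp\phi(y)\,P^D_{t-t_1}\phi(x)\asymp e^{-\lambda_1t}\Phi(x)\Phi(y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $\sigma_K:=\inf\{t:S_t>K\}$. We have $\E_x[\tau_D\wedge\sigma_1]=\int_0^\infty\E[Q_{\cR_t}(x);\,\sigma_1>t]\,dt$. By Theorem \ref{T2}(iii), it therefore suffices to show that $\E_x\tau_D\le C\,\E_x[\tau_D\wedge\sigma_1]$. For a finite stopping time $\tau$ of the filtration of $S$ enlarged by the whole path of $X$, optional stopping gives
$$\E_x[1-e^{-S_\tau}]=\varphi(1)\,\E_x\int_0^\tau e^{-S_u}du .$$
Hence $\E\sigma_K\le e^K/\varphi(1)$ and $\P_x(\tau_D>\sigma_1)\le2\varphi(1)\,\E_x[\tau_D\wedge\sigma_1]$. By \eqref{Ar}, $\sup_y\P_y(\tau_D>\sigma_K)\le CK^{-d/2}|D|\le1/2$ for a large constant $K$. Iterating, we get $\sup_y\E_y\tau_D\le2e^K/\varphi(1)$. The claim now follows from
$$\E_x\tau_D\le\E_x[\tau_D\wedge\sigma_1]+\P_x(\tau_D>\sigma_1)\sup_y\E_y\tau_D.\qedhere$$
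\end{proof}

\begin{proof}[Proof of \eqref{gam}]
Here $S_t$ has density $c_ts^{t-1}e^{-s}$, with $c_t\asymp t$ for $t\le t_0$. The substitutions $s=r^2u$ and $\theta=\xi/r^2$ give
$$h_c(t,x,y)=c_t\,r^{2t-d}\iint\Phi_{\xi/r^2}(t,x)\Phi_{\xi/r^2}(t,y)\,u^{t-1}e^{-(r^2+\xi)u-c/u}\,du\,\omega(d\xi),$$
where $\Phi_{\xi/r^2}(t,x)^{-2}=1+t\log\big(1+r^2\delta_D(x)^{-2}/(r^2+\xi)\big)$. Let $P$ be the product of the two boundary factors in \eqref{gam}. Since $r$ is bounded, $\Phi_{\xi/r^2}(t,x)\Phi_{\xi/r^2}(t,y)$ is at most $C(1+\xi)P$, and it is at least $P$ for $\xi\ge1$. The remaining integrals are bounded above and below uniformly for $t\le t_0<d/2$.
\end{proof}

\end{document}
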